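\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{step}{Step}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\conn}{\textsc{Conn}}
\newcommand{\connc}{\textsc{Conn}$_{\mathrm C}$}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bt}{\mathrm{Bt}}
\newcommand{\dg}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}

\title{The Connectivity of Boolean Satisfiability without Constants:\\ A Complete Trichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gopalan, Kolaitis, Maneva and Papadimitriou proved a dichotomy for the problem of deciding whether the solutions of a Boolean formula induce a connected subgraph of the hypercube. Schwerdtfeger corrected it and refined it to a trichotomy. Both theorems let the constants $0$ and $1$ appear in formulas, and both works leave the problem without constants open.

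We remove this assumption. For every finite set of Boolean relations, connectivity of constant-free formulas is in P, coNP-complete, or PSPACE-complete, and explicit finite conditions tell the three cases apart. Both boundaries differ from those for formulas with constants. The main ingredient is a structural theorem: if a relation is closed under complementation, contains no constant tuple, and contains a path from some tuple to its complement, then a connected satisfiable formula can be built from it, whatever its other components are.
\end{abstract}

\section{Introduction}

Schaefer's classification of Boolean satisfiability \cite{Sc78} comes in two versions. In the first, a formula applies relations from a fixed finite set $\cS$ to variables and to the constants $0$ and $1$. In the second, only variables are allowed. The second version is the more general one, since the constants can be recovered by putting the unary relations $\{0\}$ and $\{1\}$ into $\cS$.

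In 2006, Gopalan, Kolaitis, Maneva and Papadimitriou \cite{GKMP} began the classification of connectivity questions in the first version. They showed that deciding whether the solution graph is connected is either in coNP or PSPACE-complete, and they conjectured a trichotomy. Makino, Tamaki and Yamamoto \cite{MTY} found coNP-complete cases among Horn formulas. Schwerdtfeger \cite{Sw14} proved the trichotomy, and also corrected the boundaries of \cite{GKMP} to account for repeated variables. More recent work refines the Horn case \cite{HMOST}.

The second version was posed as an open problem in \cite{GKMP}. Schwerdtfeger \cite{SwNC,SwTh} settled it for $st$-connectivity and for the diameter. For connectivity he classified the Schaefer sets and the sets that are neither $0$-valid, $1$-valid nor complementive, and he found some further polynomial-time cases. His thesis lists the remaining sets as open. They include the not-all-equal relation \cite[Example 2]{SwNC}, for which $st$-connectivity is hard even on planar instances \cite{CDEHW}. To our knowledge, these are the strongest earlier results on the problem.

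The obstacle is easy to describe. For $st$-connectivity, a constant can be imitated by a variable that is unable to move. But the formula then has further solutions in which the imitation takes the wrong value. These are irrelevant to a question about two given solutions, whereas for connectivity every one of them must be joined to the rest.

Our main result is a trichotomy for all finite sets of relations. We introduce the \emph{weakly tight} sets, for which connectivity is in coNP, and show that it is PSPACE-complete for all other sets. Among the weakly tight sets we single out the \emph{tame} ones, for which the problem is in P, and show that it is coNP-complete for the rest. In particular, connectivity for positive not-all-equal 3-SAT is PSPACE-complete.

The hardness proof has two parts. First, we build hard instances whose constants can be released along a short path. Second, we attach a \emph{clock}, that is, a connected formula whose state decides which variables are held fixed. When the relations are $0$-valid, a clock can be written down directly. When they are complementive and not $0$-valid, it is not clear that any connected satisfiable formula exists at all. We construct one by a Ramsey-type argument followed by three rounds of a path-space construction.

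We take faithful expressions and Lemma~\ref{lem:path} from \cite{GKMP}, and a gadget for disjunction from Hearn and Demaine \cite{HD}, in the form used in \cite{GKMP}. Our Ramsey argument is in the spirit of canonical functions \cite{BP}. Our cylinders are discrete path spaces; homotopy arguments in reconfiguration appear in the work of Wrochna \cite{Wr}. The trichotomy with constants is used, not reproved.

\section{Basic Concepts and Statements of Results}

Throughout, $\cS$ is a finite set of non-empty Boolean relations. A \emph{CNF$(\cS)$-formula} is a conjunction of constraints $R(x_1,\dots,x_k)$, where $R\in\cS$ and the $x_i$ are variables, not necessarily distinct. We identify a formula $\varphi$ with its set of solutions. The graph $G(\varphi)$ joins two solutions if they differ in one variable, and $\varphi$ is \emph{connected} if this graph is. As in \cite{Sw14}, unsatisfiable formulas count as connected. The problem \conn$(\cS)$ asks whether a given CNF$(\cS)$-formula is connected. We write \connc$(\cS)$ for the same problem with constants allowed. Both problems are in PSPACE.

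We write $\zero$ and $\one$ for the constant vectors, $e_i$ for the unit vectors, and $\bar a$ for the complement of $a$. A variable is \emph{flippable} at a solution if changing it gives another solution, and \emph{frozen} otherwise. The \emph{slice} $\varphi[U=\sigma]$ consists of the solutions that take the values $\sigma$ on the variables $U$. A \emph{minor} of $\cS$ is the relation defined by a single constraint on its distinct variables. A relation defined by a CNF$(\cS)$-formula, with no quantifiers, is \emph{definable}; we use definable relations freely as constraints.

A relation is \emph{$0$-valid} if it contains $\zero$, \emph{$1$-valid} if it contains $\one$, and \emph{complementive} if it is closed under $a\mapsto\bar a$. It is \emph{bijunctive}, \emph{Horn}, \emph{dual Horn} or \emph{affine} if it is closed under majority, $\wedge$, $\vee$ or $x\oplus y\oplus z$, respectively. A set $\cS$ has one of these properties if all its members do, and it is \emph{Schaefer} if it has one of the last four. A relation is \emph{IHSB$-$} if it is defined by unit clauses, implications $x\to y$ and negative clauses. The \emph{dual} of a notion is obtained by exchanging $0$ and $1$.

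An \emph{OR-pattern} of a relation is a slice that leaves two coordinates free and equals $\{01,10,11\}$. The two free coordinates are its \emph{ports}. A relation with no OR-pattern is \emph{OR-free}. The dual notions are \emph{NAND-pattern} and \emph{NAND-free}.

\begin{definition}[\cite{Sw14}]
The set $\cS$ is \emph{safely tight} if all its minors are OR-free, or all are NAND-free, or all their components are bijunctive. It is \emph{CPSS} if it is bijunctive, or affine, or Horn with all components of all minors IHSB$-$, or satisfies the dual of this last condition.
\end{definition}

\begin{theorem}[\cite{GKMP,MTY,Sw14}]\label{thm:const}
\connc$(\cS)$ is in P if $\cS$ is CPSS, coNP-complete if $\cS$ is safely tight but not CPSS, and PSPACE-complete otherwise.
\end{theorem}

To state our result we need three more notions. A component of a relation is \emph{antipodal} if it is closed under complementation. The \emph{betweenness} relation is
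\[
\Bt=\{0,1\}^3\setminus\{010,101\}.
\]
A \emph{full chain} is a path from $\zero$ to $\one$ that flips each coordinate once.

\begin{definition}\label{def:weak}
The set $\cS$ is \emph{weakly tight} if at least one of the following holds:
\begin{enumerate}
\item $\cS$ is safely tight.
\item $\cS$ is $0$-valid, and in every minor the component of $\zero$ is OR-free.
\item $\cS$ is $1$-valid, and in every minor the component of $\one$ is NAND-free.
\item $\cS$ is complementive, $\Bt$ is not a minor, and every minor with an antipodal component is $0$-valid.
\end{enumerate}
\end{definition}

\begin{definition}
The set $\cS$ is \emph{chain-Horn} if $a\wedge c\in R$ whenever $R$ is a minor, $a\in R$, and $c$ lies on a full chain contained in $R$. It is \emph{tame} if it satisfies one of the following conditions or its dual:
\begin{enumerate}
\item $\cS$ is CPSS.
\item $\cS$ is Horn and $1$-valid.
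\item $\cS$ is $0$-valid, $1$-valid and chain-Horn.
\end{enumerate}
\end{definition}

Since $\cS$ has finitely many minors, these conditions are decidable. We will see that tame sets are weakly tight.

\begin{theorem}[Trichotomy Theorem]\label{thm:main}
If $\cS$ is tame, then \conn$(\cS)$ is in P. If $\cS$ is weakly tight but not tame, then \conn$(\cS)$ is coNP-complete. Otherwise, \conn$(\cS)$ is PSPACE-complete.
\end{theorem}

The most delicate case rests on the following structural result.

\begin{theorem}[Connected Formula Theorem]\label{thm:clock}
Let $R$ be complementive and not $0$-valid, and suppose that $R$ has an antipodal component. Then some satisfiable CNF$(\{R\})$-formula is connected. Moreover, it can be chosen to have two variables that are never flippable at the same solution.
\end{theorem}

The table below gives three sets that Theorem~\ref{thm:const} does not distinguish. Here $\mathrm{NAE}=\{0,1\}^3\setminus\{000,111\}$ and $R_0=\{0000,0110,1010,1110,1111\}$.

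\begin{center}
\begin{tabular}{|l|l|l|}
\hline
$\cS$ & \connc$(\cS)$ & \conn$(\cS)$\\
\hline
$\{R_0,\ x\vee\bar y\vee\bar z\}$ & PSPACE-complete & in P\\
$\{\mathrm{NAE}(x,y,z)\wedge(u\neq v)\}$ & PSPACE-complete & coNP-complete\\
$\{\mathrm{NAE}\}$ & PSPACE-complete & PSPACE-complete\\
\hline
\end{tabular}
\end{center}

In the first row, $R_0$ contains no full chain and all minors other than $R_0$ are Horn. In the second, no minor has an antipodal component. In the third, the relation is itself an antipodal component.

Besides Theorem~\ref{thm:const}, we use the following published results.
\begin{description}
\item[(F1)] Components of Horn relations are Horn. Horn and affine relations are OR-free. Each component of an OR-free relation has a least element, and this is its only \emph{local minimum}, that is, its only element with no smaller neighbor \cite[Section 4]{GKMP}.
\item[(F2)] Given a 3-CNF formula $\chi$ together with a solution $t$, it is PSPACE-hard to decide whether $\chi$ is connected \cite[proof of Lemma 3.6]{GKMP}.
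\item[(F3)] If $\cS$ is not Schaefer, then satisfiability with constants is NP-complete. If $\cS$ is also neither $0$-valid nor $1$-valid, the same holds without constants \cite{Sc78}.
\item[(F4)] If $\cS$ is not Schaefer, not complementive, and not both $0$-valid and $1$-valid, then it is NP-complete to decide whether a CNF$(\cS)$-formula with a given solution has another one \cite{Ju}.
\item[(F5)] An operation that preserves a non-Schaefer relation depends on at most one argument \cite{Post}.
\end{description}

Suppose that $\cS$ is neither $0$-valid, $1$-valid nor complementive. The product of its relations omits $\zero$ and $\one$, and contains some $a$ but not $\bar a$. Identifying the coordinates on which $a$ is equal defines the relation $\{10\}$. Thus constants are available, and Theorem~\ref{thm:main} reduces to Theorem~\ref{thm:const}, as observed in \cite{SwNC}. From now on we exclude this case.

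Section~\ref{sec:hard} proves PSPACE-hardness and Theorem~\ref{thm:clock}. Section~\ref{sec:easy} deals with weakly tight sets.

\section{The Hard Case of the Trichotomy: Sets That Are Not Weakly Tight}\label{sec:hard}

In this section, ``connected'' includes ``non-empty'', and ``bounded'' means bounded in terms of $\cS$ alone. Following \cite{GKMP}, we say that $\varphi(x,y)$ \emph{faithfully expresses} $\psi(x)$ if $\psi=\exists y\,\varphi$, the witnesses of each solution of $\psi$ form a connected graph, and adjacent solutions of $\psi$ have a common witness. Paths of $\psi$ then lift to $\varphi$, and the components of the two formulas correspond bijectively.

\subsection{Hard instances whose constants can be released}\label{sec:inst}

We start with a discrete form of the mountain climbing lemma.

\begin{lemma}\label{lem:glue}
If two connected formulas share exactly one variable $x$, and $x$ takes both values in each of them, then their conjunction is connected.
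\end{lemma}
\begin{proof}
Without flipping $x$, each formula can move to a solution at which $x$ is flippable. While one rests there, the other can move arbitrarily. So each in turn can be brought to a fixed edge in direction $x$.
\end{proof}

The next lemma is the content of Steps 1 and 2 in the proof of the expressibility theorem of \cite{GKMP}. We include a short proof because we need its exact form.

\begin{lemma}\label{lem:path}
Let $D$ be connected and not bijunctive. By adding unit clauses and 2-clauses on the variables of $D$, one can obtain a relation that is a single path flipping $p,q_1,\dots,q_r,p$ in this order, where $r\ge2$ and the $r+1$ variables are distinct.
\end{lemma}
\begin{proof}
Say that two points of a component \emph{expand} if their graph distance exceeds their Hamming distance. We first obtain such a pair.

Suppose that $D$ has none. Choose $a,b,c\in D$ whose majority is not in $D$, with the least sum of pairwise distances. Complement coordinates so that the majority is $\zero$. The three supports are then disjoint and non-empty, and by minimality $a$ has no smaller neighbor in $D$. Add the clauses $\bar x_i\vee\bar x_j$ for $i\in\supp a$ and $j\in\supp b$. Shortest paths from $a$ to $c$ and from $c$ to $b$ survive, but no step from $a$ decreases the Hamming distance to $b$. So $a$ and $b$ now expand.

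Take an expanding pair at least graph distance, and a shortest path between its points. No proper subpath repeats a direction, so the path flips $p,q_1,\dots,q_r,p$ with $r\ge2$. Complement coordinates so that it starts at $\zero$. Fix all other variables, and add $q_{l+1}\to q_l$ for $l<r$. A remaining solution off the path has $p=0$ and exactly $q_1,\dots,q_l$ true, with $0<l<r$. Its graph distance from each end is less than $r+2$. By minimality these distances are $l$ and $r-l$, so the ends are at distance $r$, a contradiction.
\end{proof}

Projecting this path onto $(\bar q_1,p,q_r)$ gives a faithful expression of
\[
M=\{100,110,010,011,001\}.
\]
We may discard all 2-clauses that mention a fixed variable.

For the rest of this subsection, fix two connected definable relations:
\begin{itemize}
\item $D_1$, with an OR-pattern and with a tuple in which both ports of that pattern are $0$;
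\item $D_2$, with a NAND-pattern.
\end{itemize}
The majority of that tuple and the points $01$ and $10$ of the pattern is the missing point of the pattern. So $D_1$ is not bijunctive. We transform an instance $(\chi,t)$ of (F2) in three steps.

\begin{step}[Letting every variable move]
Add variables $z$ and $z'$. Let $\theta$ consist of the clause $z\vee\bar z'$, the clause $z'\vee\kappa$ for each clause $\kappa$ of $\chi$, and the clause $z'\vee\bar z\vee(x_i=t_i)$ for each $i$. Its solutions are the solutions of $\chi$ with $zz'=00$, the point $t$ with $zz'=10$, and all points with $zz'=11$.

Hence $\theta$ is connected if and only if $\chi$ is. If it is not, then $z=0$ throughout some component. Also, starting at $(t,1,1)$, a path of linear length flips every variable of $\theta$.
\end{step}

\begin{step}[Passing to copies of $D_1$ and 2-clauses]
Pad each clause of $\theta$ to four literals by repetition, and split it as $(\ell_1\vee\ell_2\vee w)\wedge(\bar w\vee\ell_3\vee\ell_4)$ with a new variable $w$. Replace each resulting clause $\lambda_1\vee\lambda_2\vee\lambda_3$ by the following variant of the gadget of \cite{HD,GKMP}:
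\[
M(y_1,y_5,y_3)\wedge M(y_2,y_6,y_4)\wedge(\bar y_5\vee\bar y_6)\wedge(y_1\to\lambda_1)\wedge(y_2\to\lambda_2)\wedge(y_3\to\lambda_3)\wedge(y_4\to\lambda_3).
\]
Number the points of $M$ from $1$ to $5$ in the order listed. A witness is then a point $(\alpha,\beta)$ on the boundary of the $5\times5$ grid. If $\lambda_1$ is false, then $\alpha\ge3$; if $\lambda_2$ is false, then $\beta\ge3$; and if $\lambda_3$ is false, then $\alpha,\beta\le3$. What remains is empty when all three literals are false, and connected otherwise. Witness sets grow with the set of true literals, so both replacements are faithful.

Finally, express each $M$ by its own copy of $D_1$, using Lemma~\ref{lem:path}. The result $\theta_1$ consists of disjoint copies of $D_1$, unit clauses and 2-clauses. Call a 2-clause \emph{outer} if it contains a variable of $\theta$. Deleting the outer clauses leaves one connected formula of bounded size for each clause of $\theta$. In it, every variable of a 2-clause takes both values.
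\end{step}

\begin{step}[Pieces and links]
For each variable $x$ occurring in a 2-clause, add a \emph{pendant} variable $\tilde x$ and the clause $x\vee\tilde x$. Represent the literal $\bar x$ by the variable $x$, and the literal $x$ by $\tilde x$. Replace each 2-clause of $\theta_1$, with representatives $e$ and $e'$, by
\[
(\bar e\vee\bar u)\wedge(u\vee u')\wedge(\bar u'\vee\bar e'),
\]
where $u,u'$ are new. Then replace each of the two negative clauses, say $\bar e\vee\bar u$, by
\[
(\bar e\vee\bar y)\wedge(y\vee y')\wedge(\bar y'\vee\bar u),
\]
where $y,y'$ are new. We call this last triple a \emph{link} with \emph{ends} $e$ and $u$.

These replacements are faithful. For a triple, the witness set is $\{01,10,11\}$, $\{01\}$ or $\{10\}$. Each pendant $\tilde x$ can always be lowered to $\bar x$, and a flip of $x$ is witnessed by $\tilde x=1$ with all other pendants lowered.

Now realize each positive 2-clause by a copy of $D_1$, called an \emph{OR-block}, and each negative one by a copy of $D_2$, called a \emph{NAND-block}. The variables of a block other than its ports are new, and unit clauses give them the values of the pattern. Let $C$ be the set of variables fixed by unit clauses, and let $\sigma$ be their values. Let $\varphi$ be the formula with \emph{all unit clauses deleted}. It is a CNF$(\cS)$-formula.
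\end{step}

Removing the links splits $\varphi$ into \emph{pieces}. Each piece has bounded size and is a tree of copies of $D_1$, so it is connected by Lemma~\ref{lem:glue}. Each link joins two different pieces. A link is \emph{idle} at a solution if its constraints would hold for all four values of its ends.

Let $s$ be a solution of $\varphi[C=\sigma]$ that extends $(t,1,1)$ and has $\tilde z=0$.

\begin{lemma}\label{lem:inst}
\begin{enumerate}
\item The slice $\varphi[C=\sigma]$ is connected if and only if $\chi$ is. If it is not, then $\tilde z=1$ throughout one of its components.
\item Fix $b\in D_1$ with both ports $0$. In polynomial time one can find a path in $G(\varphi)$ from $s$ to a solution at which every link is idle and has its OR-block equal to $b$. The variables of $C$ outside these blocks do not change along the path.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 follows from faithfulness. Note also that each edge of $\theta$ or $\theta_1$ lifts to a path of polynomial length.

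If both ends of a link are $0$, its NAND-blocks do not restrict $y$ and $y'$. We can then move its OR-block to $b$, which makes the link idle. We call this \emph{switching off} the link.

Suppose that both literals of a 2-clause of $\theta_1$ are true. Lowering pendants gives $e=e'=0$. We can make $u$ and $u'$ equal to $0$ in turn, and so switch off both links of the clause. In effect this deletes the clause from $\theta_1$, and all earlier paths remain available.

Whenever a variable of a 2-clause is flipped, both literals of the clause are true just before or just after the flip. So by following a lift of the path from Step 1, we can delete all outer clauses. We then traverse each of the remaining bounded connected formulas, and delete its 2-clauses in the same way.
\end{proof}

\subsection{Hardness results for $0$-valid relations}\label{sec:valid}

In the next lemma, an argument of $F$ or $E$ is allowed to be a dummy on which the relation does not depend.

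\begin{lemma}\label{lem:minors}
Let $R$ be $0$-valid, and let $K$ be the component of $\zero$.
\begin{enumerate}
\item If some vector below an element of $K$ is not in $R$, then $R$ has a minor $F$ that contains $000,100,110$ but not $010$. Thus $F(x,y,0)$ is the implication $y\to x$, and $F=\Bt$ if $R$ is complementive.
\item If $K$ has an OR-pattern, then $R$ has a minor $E(A,x,B,Y,Z)$ that contains
\[
00000,\ 10000,\ 11000,\ 11100,\ 11110,\ 10110
\]
but not $10100$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Among the elements of $K$ that have a non-solution below them, take $a$ closest to $\zero$ in $G(R)$. Its predecessor on a shortest path has only solutions below it, and so equals $a-e_j$ for some $j$. Let $b\le a$ be a maximal non-solution. Then $b_j=1$. Choose $i\in\supp a\setminus\supp b$. Both $b+e_i$ and $e_i\le a-e_j$ are in $R$. Now identify the coordinates in the three groups $\{i\}$, $\supp b$, and the rest.

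(2) We claim that $R$ contains an increasing path $\zero=c^0,\dots,c^l,c^{l+1}$ such that, for some $i\in\supp c^l$, we have $c^{l+1}-e_i\in R$ and $c^l-e_i\notin R$.

If every point of $K$ is reached from $\zero$ by an increasing path, the OR-pattern gives the claim. Otherwise, some point $b$ is reached in this way but a neighbor $b-e_i\in R$ is not. Take an increasing path to $b$, and subtract $e_i$ from those of its points that have coordinate $i$ equal to $1$. The resulting points cannot all be in $R$, and the last one outside $R$ gives the claim.

Let $x$ be coordinate $i$. Let $A$ consist of the coordinates raised before $i$, and $B$ of those raised after $i$ up to $c^l$. Let $Y$ be the coordinate raised last, and let $Z$ be the rest. Identifying within these groups gives $E$.
\end{proof}

If $\cS$ is not weakly tight, then up to duality one of the following holds.
\begin{description}
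\item[(I)] $\cS$ is $0$-valid and not $1$-valid, it has a minor $E$ as above, and some minor has a NAND-pattern.
\item[(II)] $\cS$ is $0$-valid and $1$-valid but not complementive, and it has both a minor $E$ and a minor of the dual kind.
\item[(III)] $\Bt$ is a minor of $\cS$.
\item[(IV)] $\cS$ is complementive, and some minor that is not $0$-valid has an antipodal component.
\end{description}

\begin{lemma}\label{lem:valid}
In cases (I), (II) and (III), \conn$(\cS)$ is PSPACE-hard.
\end{lemma}
\begin{proof}
We choose $D_1$ and $D_2$, find a path through $s$, and then force the solutions to follow that path.

\emph{The relations.} In case (I), applying a relation that is not $1$-valid to a single variable gives the constant $0$. Implication is then definable by Lemma~\ref{lem:minors}(1). In case (II), take $a\in R\in\cS$ with $\bar a\notin R$; identifying the coordinates on which $a$ is equal gives implication. In both cases put
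\[
D_1=E(A,x,B,Y,Z)\wedge(Z\to Y)\wedge(Y\to B)\wedge(B\to A)\wedge(x\to A),
\]
with $Z=0$ in case (I). This relation consists of the six tuples listed in Lemma~\ref{lem:minors}, together with $11111$ and possibly $10111$ in case (II). It is connected, and it has an OR-pattern with ports $x$ and $Y$.

In case (II), let $D_2$ be the dual construction. In case (I), take a NAND-pattern with ports $x,y$. Replace its ones by a variable $A$ and its zeros by $0$, and add $x\to A$ and $y\to A$. This gives $D_2(A,x,y)=\{000,100,110,101\}$. In case (III), let $D_1=D_2=\Bt$, with the patterns $\Bt(x,1,y)$ and $\Bt(x,0,y)$.

In every case, the point of the NAND-pattern with both ports $0$ is equal or adjacent to $\zero$. In cases (II) and (III), both $D_1$ and $D_2$ contain full chains, and we fix one in each. In each NAND-block, we use the port that the chain raises first as the end of the link.

\emph{The path.} Apply Lemma~\ref{lem:inst}(2) with $b=\zero$. Then move each piece to $\zero$, and finally each NAND-block. This gives a path from $s$ to $\zero$.

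In cases (II) and (III), $\varphi$ also contains a full chain. Indeed, the fixed chains order the variables of each copy of $D_1$ or $D_2$. The pieces are trees, and no directed path can cross a link from one end to the other. So the union of these orders is acyclic, and we raise the variables in a topological order.

We thus obtain, in polynomial time, a walk that starts at $\zero$, visits $s$, and ends at $\one$ in cases (II) and (III). Form a list of subcubes $F_1,\dots,F_{N-1}$ as follows. Start with $F_1=\{\zero\}$, continue with the edges of the walk in order, and insert the subcube $C=\sigma$ at a visit to $s$. Put $F_0=\{\zero\}$ and $F_N=\{\one\}$.

\emph{The clock.} Add variables $c_1,\dots,c_N$, and call the assignment $1^\tau0^{N-\tau}$ \emph{time $\tau$}. We add constraints saying that the variables of $\varphi$ lie in $F_\tau$ at time $\tau$. Below, $y$ ranges over the variables of $\varphi$.

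In case (II), impose $c_{\tau+1}\to c_\tau$, $y\to c_1$ and $c_N\to y$. If $F_\tau$ requires $y=1$, where $0<\tau<N$, add
\begin{equation}\label{eq:gate}
E(c_1,y,c_\tau,c_{\tau+1},c_N).
\end{equation}
This forces $y=1$ at time $\tau$, and imposes nothing new at any other time. If $F_\tau$ requires $y=0$, add the dual constraint, with the order of the clock reversed.

In case (I), let $c_N$ be the constant $0$, so that the last time is $N-1$. Impose $c_{\tau+1}\to c_\tau$ and $y\to c_2$, and use \eqref{eq:gate} as before. To require $y=0$ at a time $\tau\ge2$, take a new variable $y'$, require $y'=1$ at time $\tau$ by \eqref{eq:gate}, and add $D_2(c_1,y,y')$. This is faithful: $y'$ may be $0$ at every other time, and may be $1$ at every positive time if $y=0$.

In case (III), impose $\Bt(c_i,c_j,c_k)$ for all $i<j<k$. The solutions of these constraints are the times and their complements, which form a cycle. Add $\Bt(c_1,y,c_N)$. To require $y=1$ at time $\tau$, add $\Bt(y,c_\tau,c_{\tau+1})$; to require $y=0$, add $\Bt(c_\tau,c_{\tau+1},y)$. Over the complement of time $\tau$ we then obtain the complement of $F_\tau$.

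In each case, the solution graph is the slice $\varphi[C=\sigma]$ attached to a connected graph. The attachment involves only $s$ and its neighbors in the slice. (In case (III), the complementary slice is attached in the same way.) So the new formula is connected if and only if the slice is, and Lemma~\ref{lem:inst}(1) completes the proof.
\end{proof}

\subsection{The Connected Formula Theorem}\label{sec:clock}

We turn to case (IV). All formulas in this subsection and the next are closed under complementation.

\begin{lemma}\label{lem:anti}
Let $K$ be connected, complementive and not $0$-valid. Then $K$ has an OR-pattern, whose complement is a NAND-pattern with the same ports. Moreover, $K$ is not Schaefer.
\end{lemma}
\begin{proof}
If $K$ were OR-free, its least element $a$ would satisfy $a\le\bar a$, and hence $a=\zero$. So both patterns exist, and $K$ is not Horn, dual Horn or affine by (F1). The NAND-pattern supplies a tuple with both ports $0$, so $K$ is not bijunctive either.
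\end{proof}

Consider the $8$-cycle
\[
Q=\{0100,\,1100,\,1000,\,1010,\,1011,\,0011,\,0111,\,0101\}.
\]
It is complementive and has no constant tuple. Its edges have directions $1,2,3,4,1,2,3,4$, so coordinates $1$ and $3$ are never both flippable. Its only tuple that begins with $11$ is $1100$.

\begin{lemma}\label{lem:ramsey}
Let $R$ be as in Theorem~\ref{thm:clock}. There is a CNF$(\{R\})$-formula $X$ with variables $y=(y_1,\dots,y_4)$, among others, such that $y\in Q$ in every solution, and some antipodal component of $X$ contains a solution with $y=1100$.
\end{lemma}
\begin{proof}
Replace $R$ by a minor of least arity $k$ that has an antipodal component $K$. Then every coordinate is frozen at some point of $K$ and, by symmetry, with either value. Indeed, otherwise $K=K'\times\{0,1\}$, and identifying the free coordinate with another one gives a smaller minor containing $K'$.

A \emph{backtrack} is an edge traversed and immediately retraced. The graph $K$ has edges in all directions. By adding backtracks to walks that use all directions, we find an odd number $r$ with the following property. Any two points of $K$ are joined by a walk with any prescribed numbers $n_1,\dots,n_k\ge r$ of steps in the $k$ directions, subject only to the forced parities.

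A \emph{signal} is a right-continuous function $v:\mathbb R\to\{0,1\}$ with $v(t+1)=1-v(t)$ and finitely many jumps in $[0,1]$. Form an infinite formula with one variable for each signal. It has the constraint $R(v_1,\dots,v_k)$ whenever no two of these signals jump at the same time and $(v_1(t),\dots,v_k(t))\in K$ for all $t$.

Evaluation at any time $t$ is a solution. Signals that jump together share no constraint, so they can be flipped one at a time. Hence, in every finite subformula, evaluation at time $0$ is connected to evaluation at time $1$, which is its complement.

Choose signals $y_1,\dots,y_4$ that start at $1100$ and make $r$ half-turns around $Q$ in one unit of time, with jumps at $0<\tau_1<\dots<\tau_m<1$. Here $m=4r$, and we put $\tau_{p+m}=\tau_p+1$. By compactness, it suffices to prove that every solution $f$ of the infinite formula satisfies $(f(y_1),\dots,f(y_4))\in Q$. We do so in four steps.

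\setcounter{step}{0}
\begin{step}[Forgetting the exact times of the jumps]
Consider signals that do not jump at any $\tau_p$. The \emph{type} of such a signal records its value at each $\tau_p$ and its number of jumps in each interval $(\tau_p,\tau_{p+1})$.

Fix an increasing sequence of times in each of these $m$ intervals, and a non-principal ultrafilter on $\mathbb N$. For a type $T$, let $v$ be a signal of type $T$ whose jumps are terms of these sequences. Let $g(T)$ be the iterated ultrafilter limit of $f(v)$ over the indices of the jumps, with earlier jumps outermost.

A \emph{tour} is a walk in $K$ from a point to its complement, cut into $m$ possibly empty \emph{legs}. Let $b_p$ be the start of leg $p$. We continue a tour in both directions by complementation. Each coordinate $j$ of a tour has a type $T_j$. Placing leg $p$ in the $p$th interval gives a constraint, for every increasing choice of times. Now take the iterated limit over the times of all the steps. A limit over a step in which $v_j$ does not jump has no effect on $f(v_j)$. Therefore
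\begin{equation}\label{eq:tour}
(g(T_1),\dots,g(T_k))\in R\quad\text{for every tour.}
\end{equation}
\end{step}

\begin{step}[Locating a distinguished time]
For $\pi\in\{0,1\}^m$, let $h(\pi)$ be the value of $g$ on the type that has values $\pi$ at $\tau_1,\dots,\tau_m$ and has $r$ or $r+1$ jumps in each interval, as parity dictates. By \eqref{eq:tour}, applying $h$ coordinatewise maps $K^m$ into $R$.

Moving one argument along an edge changes at most one coordinate of the result. So the image lies in a single component of $R$. It contains $h(b,\dots,b)$, which is $b$ or $\bar b$ because $R$ has no constant tuple. Thus $h$ preserves $K$.

By Lemma~\ref{lem:anti} and (F5), $h(\pi)$ is $\pi_l$ or its negation, for some fixed $l$. Complementing $f$ if necessary, we assume that $h(\pi)=\pi_l$.
\end{step}

\begin{step}[Extending to other types]
Call a type, or a coordinate of that type, \emph{correct} if $g$ gives its value at $\tau_l$. From \eqref{eq:tour} we get the following rule.
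\begin{quote}
$(*)$ If all coordinates of a tour other than $j$ are correct, and $j$ is frozen at $b_l$, then $j$ is correct.
\end{quote}
Call a leg \emph{thick} if it has at least $r$ steps in every direction. Any leg can be made thick by inserting backtracks, and each insertion changes the type of just one coordinate. Call legs $l-1$ and $l$ \emph{near}. We prove three claims.

(a) \emph{If all legs are thick, then all coordinates are correct.} Given $j$, take a tour with the same type in coordinate $j$, with $j$ frozen at $b_l$, and with $r$ or $r+1$ steps per leg in every other direction. Its other coordinates are correct by Step 2, so $(*)$ applies.

(b) \emph{A coordinate $j$ with at least $r$ steps in each near leg is correct.} Without changing the type of $j$, we can replace the near legs by thick ones that meet at a point where $j$ is frozen. We use induction on the number of backtracks needed to make all the other legs thick.

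If none is needed, make this replacement and apply (a). Otherwise, let $j_0$ be the direction of the first backtrack. If $j\ne j_0$, insert it and apply the induction hypothesis. If $j=j_0$, make the replacement. All other coordinates are then correct by the case just treated, and $(*)$ applies.

(c) \emph{If each direction flippable at $b_l$ has at least $r$ steps in each near leg, then all coordinates are correct.} We use induction on the number of backtracks needed to make the near legs thick. If none is needed, (b) applies. Otherwise, let $j_0$ be the direction of the first one. Inserting it shows that all coordinates other than $j_0$ are correct. Then $j_0$ is correct by (b) if it is flippable at $b_l$, and by $(*)$ if it is frozen.
\end{step}

\begin{step}[Evaluating the signals $y_i$]
Let $y_i$ be one of the three signals that do not jump at $\tau_l$. Choose $c\in K$ with $c_1=y_i(\tau_l)$ and with coordinate $1$ frozen. Take a walk from $c$ to $\bar c$ with exactly $r$ steps in direction $1$. At both of its ends, add $r$ backtracks in each direction that is flippable there.

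Schedule this walk in $(\tau_l,\tau_l+1)$. Put the steps in direction $1$ at the jumps of $y_i$, and all other steps strictly between the $\tau_p$. Put the added backtracks in the first and last intervals. This gives a constraint whose first variable is $y_i$.

If we count each step in direction $1$ as part of the following leg, we obtain a tour to which (c) applies. So the types of coordinates $2,\dots,k$ are correct. Taking limits over their jumps only, we get $(f(y_i),c_2,\dots,c_k)\in R$. Since coordinate $1$ is frozen at $c$, it follows that $f(y_i)=y_i(\tau_l)$.

The fourth signal jumps at $\tau_l$, so either of its values completes the other three to a point of $Q$.\qedhere
\end{step}
\end{proof}

The formula $X$ may have many components. Two constructions will remove the unwanted ones.

\paragraph{Twins.} Let $\psi(x)$ be a formula, $q$ one of its variables, and $u$ a variable outside $\psi$. To make $u$ a \emph{twin} of $q$ is to add a copy of $\psi(x)$ with $q$ replaced by $u$. This forces $u=q$ when $q$ is frozen at $x$, and imposes nothing when $q$ is flippable.

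\paragraph{Cylinders.} Let $\psi$ have variables $x_1,\dots,x_n$, and possibly a further set $H$ of \emph{shared} variables. The \emph{cylinder} of length $L$ over $\psi$ has variables $H$ and $x^0,\dots,x^L$, and constraints
\[
\psi(x^l_1,\dots,x^l_j,x^{l-1}_{j+1},\dots,x^{l-1}_n,H)\qquad(1\le l\le L,\ 0\le j\le n).
\]
Its solutions are the walks $w_0,\dots,w_{Ln}$ in $G(\psi)$ in which the variables $x_1,\dots,x_n$ take turns cyclically, each either flipping or staying. We call $w_0$ the \emph{base} and $w_{Ln}$ the \emph{end}, and we write $\dg(a)$ for the constant walk at $a$. Every path of length at most $L$ that keeps $H$ fixed is traced by a solution.

Each constraint contains exactly one copy of each variable. So two solutions that differ only in copies of one variable are connected, by flipping those copies one at a time. Apply this to the walks $(w_{\min(t,p)})_t$, and to the walks $(w_{\max(t,p)})_t$, as $p$ varies. We obtain three kinds of moves:
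\begin{itemize}
\item a solution \emph{retracts onto its base}, with the base fixed;
\item a solution \emph{retracts onto its end}, with the end fixed and the base following the walk;
\item $\dg(a)$ is connected to $\dg(b)$ when $a$ and $b$ are adjacent.
\end{itemize}

\begin{lemma}\label{lem:tether}
Let $K$ be an antipodal component of $\psi$, let $q$ be a variable, and let $U$ be a set of variables on which some solution in $K$ is constant. Let $\psi'$ be the cylinder of length $2|K|$ over $\psi$, with no shared variables, in which the end copies of $U$ are made twins of $q$ in the base.
\begin{enumerate}
\item The solutions of $\psi'$ with base in $K$ form an antipodal component $K'$.
\item If all solutions of $\psi$ that are constant on $U$ lie in $K$, then $q$ is flippable at the base of every solution outside $K'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $b\in K$ \emph{open} if $q$ is flippable at $b$. Open points exist because $K$ is antipodal. A solution with an open base $b$ retracts onto $\dg(b)$ without violating the twin constraints.

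Suppose that the base lies in $K$ and is not open. Then the end is constant on $U$, with the value that $q$ has in the base. Retract towards the end until the base becomes open. Up to that moment $q$ does not change, so the twin constraints hold. If the base never becomes open, we arrive at $\dg(e)$ for some $e\in K$ that equals $e_q$ on $U$. Take a shortest path from $e$ to an open point $b$. The solution that traces it from $b$ to $e$ retracts onto both $\dg(e)$ and $\dg(b)$.

It remains to connect $\dg(b)$ to $\dg(b')$ for open $b$ and $b'$. This is immediate if they differ only in $q$. Otherwise, by cutting a path at its open points, we may assume that they are joined by a simple path $P$ on which $q$ has a constant value $\beta$. By symmetry, some $e\in K$ equals $\beta$ on $U$. Consider the solution that traces $P$ and then a shortest path from $b'$ to $e$. It retracts onto $\dg(b)$. We can also move its base along $P$ to $b'$, and then retract onto $\dg(b')$. This proves part 1.

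For part 2, if $q$ is frozen at the base, then the end is constant on $U$. So the end lies in $K$, and hence so does the base.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clock}]
Take $X$ from Lemma~\ref{lem:ramsey}, with antipodal component $K$ and a solution $a\in K$ that has $y=1100$. We apply Lemma~\ref{lem:tether} three times, obtaining formulas $X_1,X_2,X_3$ with components $K_1,K_2,K_3$. Old variable names always refer to the base.

For $X_1$, use $q=y_3$ and $U=\{v:a_v=0\}$. Let $W$ consist of $y_1$, $y_2$, and the end copies of the variables that are $1$ in $a$. The solution $\dg(a)$ equals $1$ on $W$. In any solution that equals $1$ on $W$, the base has $y=1100$. Thus $y_3$ is frozen at $0$, the end is $a$, and the solution lies in $K_1$. By symmetry, all solutions of $X_1$ that are constant on $W$ lie in $K_1$.

For $X_2$, use $q=y_1$ and $U=W$. Solutions of $X_2$ that are constant on $W$ exist, for instance $\dg(\dg(a))$, and they all lie in $K_2$. For $X_3$, use $q=y_3$ and $U=W$.

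Suppose that $X_3$ has a solution outside $K_3$. Two applications of Lemma~\ref{lem:tether}(2) show that both $y_3$ and $y_1$ are flippable at its value of $y$ in $Q$. This is impossible, so $X_3$ is connected. For the same reason, $y_1$ and $y_3$ are never both flippable in $X_3$.
\end{proof}

\subsection{Hardness results for complementive relations}

The next lemma describes how a connected formula acts as a clock.

\begin{lemma}\label{lem:anchors}
Let $D$ be a connected formula with distinguished variables $p_1,\dots,p_n$, called anchors. Call a solution of $D$ open if some anchor is flippable, and assume that open solutions exist. Let $\Xi$ be a formula on other variables, with disjoint sets of variables $U_1,\dots,U_n$. Form $\Phi$ from $D\wedge\Xi$ by making the variables of each $U_i$ twins of $p_i$. Suppose that:
\begin{enumerate}
\item for all $\beta_1,\dots,\beta_n\in\{0,1\}$, some solution of $\Xi$ equals $\beta_i$ on $U_i$ for every $i$;
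\item for each open solution of $D$, its extensions to $\Phi$ form a connected graph.
\end{enumerate}
Then $\Phi$ is connected.
\end{lemma}
\begin{proof}
From a non-open solution, $D$ can move to an open one without flipping an anchor, while $\Xi$ stays fixed. Now consider two open solutions joined by a path with no open interior point. Either no anchor changes along the path, or the path is a single edge that flips an anchor. In both cases, the solution of $\Xi$ given by condition 1 for the initial values of the anchors is valid along the whole path. Condition 2 completes the proof.
\end{proof}

\begin{lemma}\label{lem:compl}
In case (IV), \conn$(\cS)$ is PSPACE-hard.
\end{lemma}
\begin{proof}
Let $D$ be the formula from Theorem~\ref{thm:clock}, with variables $i$ and $j$ that are never both flippable. By Lemma~\ref{lem:anti}, we may take $D_1=D_2=D$ in Section~\ref{sec:inst}, with complementary patterns.

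\setcounter{step}{0}
\begin{step}[Adding a lock]
Add to $\varphi$ two new pieces, an OR-block and a NAND-block, which we call the \emph{lock}. Let $H$ be the set of their non-port variables, and let $\eta$ be the values of their patterns. Join each of their four ports to $\tilde z$ by a link. The non-port variables of these four links are added to $C$, but $H$ is not. We keep the names $\varphi$, $C$ and $\sigma$, and we extend $s$ so that $s_C=\sigma$ and $s_H=\eta$. We claim the following.
\begin{description}
\item[(Y)] If $\chi$ is connected, then so is $\varphi[C=\sigma]$.
\item[(N)] Otherwise, some component of $\varphi[C=\sigma]$ contains no solution with $H=\eta$ or $H=\bar\eta$.
\item[(R)] There is a path of polynomial length, with $H=\eta$ throughout, from $s$ to a solution with $C=\bar\sigma$.
\end{description}

In the slice, the new links faithfully express that all four ports are $0$ whenever $\tilde z=1$. For (Y), first move the old variables to a solution with $\tilde z=0$; the lock does not obstruct this. Then move the lock to a fixed solution with all ports $0$. After that, the old variables move freely.

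For (N), take the component with $\tilde z=1$ from Lemma~\ref{lem:inst}(1), and extend it by such a solution of the lock. All four ports remain $0$ throughout the resulting component. But when $H$ is $\eta$ or $\bar\eta$, one of the two lock blocks is an OR-pattern.

For (R), let $s'$ be a solution with $C=\sigma$ and $H=\bar\eta$ that agrees with $s$ on the old variables. From either $s$ or $s'$, we can make all links idle in polynomially many steps with $H$ fixed. Indeed, $\tilde z=0$, so we can set each lock port to $0$ in turn and switch off its link. Then Lemma~\ref{lem:inst}(2) applies.

Complementing the path from $s'$ gives a path from $\bar s'$ with $H=\eta$. It also ends with all links idle, since complementation preserves idleness. As $\bar s'$ has $C=\bar\sigma$, it suffices to join any two solutions that have $H=\eta$ and all links idle.

With $H$ fixed, a link together with its two pieces is a connected formula of bounded size, by Lemma~\ref{lem:glue}. So we can move the links to their target states one at a time, while all other links stay idle. We then move the pieces one at a time. This proves (R).
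\end{step}

\begin{step}[Obtaining two connected slices]
Let $\Xi_0$ be the cylinder over $\varphi$ with $H$ shared, and with a polynomial length at least that of the path in (R). From now on, $C$ refers to the base. Let $V$ consist of $H$ and the end variables, so that an assignment to $V$ is an assignment to $\varphi$.

The slice $\Xi_0[V=s]$ is connected, because it retracts onto $\dg(s)$. If $\chi$ is connected, then $\Xi_0[C=\sigma]$ is connected too, by retraction onto the base and (Y). Moreover, all four combinations of $C\in\{\sigma,\bar\sigma\}$ and $V\in\{s,\bar s\}$ occur. They are given by $\dg(s)$, the reverse of the path in (R), and their complements.
\end{step}

\begin{step}[Making the prescribed values constant]
Let $a$ be a maximal solution of $D$. Since $a\neq\one$, there is a variable $p$ with $a_p=0$, and $p$ is frozen at $a$. Add a new copy $D(d)$, and make the variables of $C$ that are $0$ in $\sigma$ twins of $d_p$. Let $U_1$ consist of the other variables of $C$ and the variables $d_v$ with $a_v=1$.

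A solution equals $1$ on $U_1$ exactly when $d=a$ and $C=\sigma$. It equals $0$ on $U_1$ exactly when $d=\bar a$ and $C=\bar\sigma$.

Treat $V$ and $s$ in the same way, using another copy $D(d')$, and obtain a set $U_2$. Call the resulting formula $\Xi$. All four constant assignments to $U_1$ and $U_2$ extend to solutions of $\Xi$.

Suppose that $\chi$ is connected. The slice $\Xi[U_1=\one]$ is $\Xi_0[C=\sigma]$ together with $D(d')$ and its twin constraints. It is connected by Step 2 and Lemma~\ref{lem:anchors} with one anchor. The same argument applies to $\Xi[U_2=\one]$ and, by symmetry, to $\Xi[U_1=\zero]$ and $\Xi[U_2=\zero]$.
\end{step}

\begin{step}[Attaching the clock]
Let $\Phi$ be $D(c)\wedge\Xi$, with $U_1$ made twins of $c_j$ and $U_2$ made twins of $c_i$. It can be constructed in polynomial time. At an open solution of $D(c)$ exactly one anchor is frozen, so the extensions form one of the four slices in Step 3. Hence $\Phi$ is connected if $\chi$ is, by Lemma~\ref{lem:anchors}.

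Suppose that $\chi$ is not connected, and take $x$ in the component given by (N). Consider a solution of $\Phi$ in which the cylinder is $\dg(x)$, $d=a$, $p$ is flippable at $d'$, $i$ is flippable at $c$, and $c_j=1$. Follow any path from it. As long as $i$ remains flippable, $j$ remains frozen at $1$. So $C=\sigma$, and the base stays in the component of $x$.

For $i$ to become frozen, $U_2$ would have to be constant. This requires $H\in\{\eta,\bar\eta\}$, which (N) excludes. But $\Phi$ does have solutions at which $i$ is frozen, for example those at which $j$ is flippable. So $\Phi$ is disconnected.\qedhere
\end{step}
\end{proof}

Lemmas~\ref{lem:valid} and~\ref{lem:compl} establish the PSPACE-complete case of Theorem~\ref{thm:main}.

\section{The Easy Case of the Trichotomy: Weakly Tight Sets}\label{sec:easy}

\subsection{Structural properties of connected formulas}

A weakly tight set may define formulas with very complicated solution graphs. Its connected formulas, however, are simple.

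\begin{lemma}\label{lem:struct}
If $\cS$ satisfies condition 2 or 4 of Definition~\ref{def:weak}, then every connected CNF$(\cS)$-formula is OR-free.
\end{lemma}
\begin{proof}
Let $\varphi$ be connected and satisfiable. Its projection onto the variables of any constraint lies in one component of the corresponding minor.

Under condition 2, this is the component of $\zero$. Suppose that $\varphi$ has an OR-pattern. The missing point violates some constraint, and that constraint must contain both ports. This gives an OR-pattern in its component of $\zero$, a contradiction.

Under condition 4, each of these components is antipodal, so every constraint is $0$-valid. Hence $\zero$ and $\one$ are solutions, and each component contains both. Since $\Bt$ is not a minor, Lemma~\ref{lem:minors}(1) shows that every constraint is satisfied by all assignments.
\end{proof}

\begin{lemma}
If $\cS$ is weakly tight, then \conn$(\cS)$ is in coNP.
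\end{lemma}
\begin{proof}
For safely tight sets this follows from Theorem~\ref{thm:const}. Otherwise, up to duality, Lemma~\ref{lem:struct} applies. By (F1), a connected formula then has at most one local minimum. A disconnected formula has at least two, and such a pair can be verified in polynomial time.
\end{proof}

\subsection{Algorithms for tame sets}

\begin{lemma}
If $\cS$ is tame, then it is weakly tight and \conn$(\cS)$ is in P.
\end{lemma}
\begin{proof}
Schaefer sets are safely tight \cite{Sw14}, and CPSS sets are covered by Theorem~\ref{thm:const}. In the other cases, up to duality, $\one$ is a solution. The algorithm starts at $\one$ and repeatedly moves to a smaller neighboring solution. Let $\one=c^0,c^1,\dots,c^n$ be the resulting path, which ends at a local minimum.

If $\cS$ is Horn, accept exactly when $c^n$ is the least solution, which can be computed in polynomial time. In that case every solution $a$ is joined to $c^n$ through the solutions $a\wedge c^l$. Otherwise there are two local minima, and the formula is disconnected by (F1).

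Now let $\cS$ be $0$-valid, $1$-valid and chain-Horn. A minor $E$ as in Lemma~\ref{lem:minors}(2) would contain a full chain through $11100$, but not $10110\wedge11100$. So no such minor exists, and $\cS$ satisfies condition 2 of Definition~\ref{def:weak}.

Accept exactly when $c^n=\zero$. If the formula is connected, then $\zero$ is its only local minimum by Lemma~\ref{lem:struct}, so we accept. Conversely, if $c^n=\zero$, the path projects to a full chain in every constraint. Thus $a\wedge c^l$ is a solution for every solution $a$, and these points join $a$ to $\zero$.
\end{proof}

\subsection{The complexity of \conn\ for the remaining sets}

We show that \conn$(\cS)$ is coNP-hard whenever $\cS$ is not tame.

\begin{lemma}
If $\cS$ is not tame, and is not both $0$-valid and $1$-valid, then \conn$(\cS)$ is coNP-hard.
\end{lemma}
\begin{proof}
Suppose first that $\cS$ is complementive. Then it is neither $0$-valid nor $1$-valid. It is not Schaefer either, since a complementive Horn or dual Horn relation contains a constant tuple. Identifying coordinates in a relation that is not $0$-valid gives $u\ne v$. For new variables $u$ and $v$, the formula $\varphi\wedge(u\neq v)$ is connected exactly when $\varphi$ is unsatisfiable. Now apply (F3).

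Otherwise we may assume that $\cS$ is $0$-valid and not $1$-valid, so the constant $0$ is available. There are two cases.

\emph{$\cS$ is not Schaefer.} By (F4), it is NP-hard to decide whether a formula has a solution other than $\zero$. Since $\cS$ is not Horn, there are $a\in R\in\cS$ and $i\in\supp a$ with $a-e_i\notin R$. Put $x$ at coordinate $i$, put $y$ on the rest of $\supp a$, and put $0$ elsewhere. The resulting relation $P$ contains $00$ and $11$ but not $01$, so $P(x,y)\wedge P(y,x)$ is equality. As in \cite{GKMP}, we tie each variable to a new copy. The formula $\varphi(x)\wedge\bigwedge_i(x_i=x_i')$ is connected exactly when $\zero$ is the only solution of $\varphi$.

\emph{$\cS$ is Schaefer.} This case is treated in \cite{SwNC,SwTh}; we give a short argument. Since $\cS$ is not tame, it is Horn, and some minor $R$ has a component $K$ that is not IHSB$-$. Let $m$ be the least element of $K$. Some vector between $m$ and an element of $K$ is missing from $R$, for otherwise $K$ would be defined by unit clauses and negative clauses. Identifying the coordinates in $\supp m$ puts the image of $K$ into the component of $\zero$. So implication is definable by Lemma~\ref{lem:minors}(1).

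We reduce from \connc$(\cS)$, which is coNP-hard by Theorem~\ref{thm:const}. Unsatisfiable instances are recognized directly. In a satisfiable instance, substitute $1$ for the variables that are $1$ in the least solution, so that $\zero$ becomes a solution. In each constraint, replace the constant $1$ by a new variable $A$, and add $x\to A$ for all other variables $x$ of the constraint. Then $A$ is free when these variables are all $0$, and is forced to $1$ otherwise. So the replacement is faithful.
\end{proof}

\begin{lemma}
If $\cS$ is $0$-valid and $1$-valid but not tame, then \conn$(\cS)$ is coNP-hard.
\end{lemma}
\begin{proof}
Some minor contains a full chain but is not the whole cube. If $\cS$ is complementive, then $\Bt$ is a minor by Lemma~\ref{lem:minors}(1), and Lemma~\ref{lem:valid} applies. So assume that $\cS$ is not complementive. Then implication is definable, as in case (II).

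Call a formula \emph{ordered} if its variables are linearly ordered and every assignment of the form $1\cdots10\cdots0$ is a solution. An implication from a later variable to an earlier one is ordered.

\setcounter{step}{0}
\begin{step}[Expressing clauses by ordered formulas]
Since $\cS$ is not chain-Horn, there is an ordered minor $R(x_1,\dots,x_k)$ with
\[
a=(a_1,\dots,a_j,1,0,\dots,0)\in R\quad\text{and}\quad(a_1,\dots,a_j,0,0,\dots,0)\notin R.
\]
To see this, intersect a violating tuple with successively smaller points of the chain.

Given variables $\alpha<\beta<\gamma$, place new variables $x_1,\dots,x_j$ between $\alpha$ and $\beta$, and $x_{j+1},\dots,x_k$ after $\gamma$. Impose $R(x)$ and the implications
\[
x_i\to\alpha\ \text{ if }a_i=0,\qquad \beta\to x_i\ \text{ if }i\le j\text{ and }a_i=1,\qquad x_{j+1}\to\gamma.
\]
This formula is ordered, and it excludes $\alpha\beta\gamma=010$. All other values have a witness: take $x=\zero$ if $\beta=0$, take $x=1^j0^{k-j}$ if $\alpha=\beta=1$, and take $x=a$ for $011$. So its projection is $\alpha\vee\bar\beta\vee\gamma$. The dual of the chain-Horn condition also fails, and it gives $\bar\alpha\vee\beta\vee\bar\gamma$ in the same way.
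\end{step}

\begin{step}[Encoding satisfiability]
By (F3), satisfiability with constants is NP-hard for these two clauses. Given an instance $\theta$, take variables $w_0<w<u<u_0$. Place separate copies of the arguments of each clause between $w$ and $u$, in the order that Step 1 requires, and express the clauses.

For copies $x<x'$ of the same variable, add $x'\to x$ and $w\vee\bar x\vee x'$. For a copy $x$ of the constant $0$, add $x\to w$, and for a copy of $1$, add $u\to x$. Finally, add
\[
(w\to w_0)\wedge(u_0\to u)\wedge(w\vee\bar u\vee u_0)\wedge(\bar w_0\vee w\vee\bar u).
\]
The resulting formula $\psi$ is ordered. It has a solution with $wu=01$ if and only if $\theta$ is satisfiable. In any such solution $w_0wuu_0=0011$, and none of these four variables can be the first to change.
\end{step}

\begin{step}[Connecting all other solutions]
Write each constraint of $\psi$ as an ordered minor $P(x_1,\dots,x_k)$. For each one, add new variables $z_1<\dots<z_k$ before all variables of $\psi$, and $y_1<\dots<y_k$ after them. Add the implications $w\to z_i$ and $y_i\to u$, and the constraints
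\[
P(z_1,\dots,z_i,x_{i+1},\dots,x_j,y_{j+1},\dots,y_k)\qquad(0\le i\le j\le k).
\]
The resulting formula $\Phi$ is ordered, so $\zero$ is connected to $\one$.

Consider a solution with $u=0$. All the $y_i$ are then $0$. Set the variables to $0$ one at a time, from last to first. The implications remain true. Every tuple that arises in a displayed constraint is the original tuple of another displayed constraint, so these remain true as well. Thus the solution is connected to $\zero$. Dually, every solution with $w=1$ is connected to $\one$. Hence $\Phi$ is connected if $\theta$ is unsatisfiable.

If $\theta$ is satisfiable, a solution of $\psi$ with $wu=01$ extends to $\Phi$ by setting $z_i=y_i=x_i$. By Step 2, this solution is not connected to $\zero$.\qedhere
\end{step}
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Discussion and Open Problems}

Together with \cite{SwNC,SwTh}, Theorem~\ref{thm:main} classifies both connectivity questions for all finite sets of Boolean relations. With constants, the two questions are PSPACE-complete for the same sets. Without constants, hardness of $st$-connectivity depends on all the solution graphs that $\cS$ defines, whereas PSPACE-hardness of connectivity depends only on the connected ones.

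Several questions remain. Our proof of Theorem~\ref{thm:clock} uses compactness and gives no explicit bound on the size of the formula. This does not affect the reductions, in which $\cS$ is fixed, but it would be interesting to know how small the formula can be. Our criteria quantify over all minors, and we do not know the complexity of testing them when $\cS$ is part of the input. Finally, cylinders make sense over every finite domain, and they may be useful for connectivity beyond the Boolean case.

\end{document}
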